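\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\st}{\mathrm{st}}

\begin{document}

\title[A short proof of the Mangahas--Taylor criterion]{A short proof of the Mangahas--Taylor criterion\\ for convex cocompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mangahas and Taylor showed that a subgroup of an admissible right-angled Artin subgroup of a mapping class group is convex cocompact exactly when it is quasiconvex and purely pseudo-Anosov. We give a short proof of this theorem and of its effective form. One direction sorts the syllables of a word and applies the pigeonhole principle. The other counts hyperplanes. Neither uses convex hulls in cube complexes, a distance formula, or Teichm\"uller geodesics.
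\end{abstract}

\maketitle

\section{Introduction}

Farb and Mosher \cite{FM} call a finitely generated subgroup of the mapping class group $\Mod(S)$ \emph{convex cocompact} if it has a quasiconvex orbit in Teichm\"uller space. By \cite{Ham,KL}, this amounts to asking that an orbit map embed the subgroup quasi-isometrically in the curve complex $\C(S)$. When $S$ is closed, these are exactly the subgroups for which the associated extension of $\pi_1(S)$ is hyperbolic \cite{FM,Ham}, so one would like practical ways to recognize them.

Mangahas and Taylor \cite{MT} found one for subgroups of \emph{admissible} right-angled Artin groups $A(\Gamma)<\Mod(S)$, a class that contains the examples of Clay, Leininger and Mangahas \cite{CLM}. The purpose of this note is to give a simpler proof of their theorem. Throughout, the length $|\cdot|$ and quasiconvexity in $A(\Gamma)$ refer to the vertex generators.

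\begin{theorem}[\cite{MT}]\label{main}
For a subgroup $H$ of an admissible $A(\Gamma)<\Mod(S)$, the following are equivalent.
\begin{enumerate}
\item $H$ is convex cocompact.
\item $H$ is quasiconvex in $A(\Gamma)$, and every nontrivial element of $H$ is pseudo-Anosov.
\end{enumerate}
\end{theorem}

They also showed that only finitely many elements of a quasiconvex subgroup need to be tested. We obtain this with an explicit bound.

\begin{theorem}\label{effective}
Let $H$ be a $Q$-quasiconvex subgroup of an admissible $A(\Gamma)<\Mod(S)$, and let $M$ be the number of elements of $A(\Gamma)$ of length at most $Q$. The nontrivial elements of $H$ of length less than $2M$ generate $H$. If they are all pseudo-Anosov, then $H$ is convex cocompact.
\end{theorem}

We compare the proof with earlier ones. For (2)$\Rightarrow$(1), the argument of \cite{MT} attaches a subsurface to each syllable of a word and bounds how many of these a single curve can miss. We keep that plan, and we keep their lemma on ordered triples of subsurfaces, which is reproved as Lemma~\ref{between}. Their bound rests on Haglund's convex hull theorem \cite{Hag}, a compact cube complex carrying $H$, and a series of lemmas showing that ``filling blocks'' occur regularly and obstruct commutation. All of this is replaced by one observation, Lemma~\ref{gather}: the syllables whose subsurfaces a given curve misses can be made \emph{consecutive}. For (1)$\Rightarrow$(2), they embed $A(\Gamma)$ quasi-isometrically in Teichm\"uller space, which takes Rafi's distance formula \cite{Raf}, and then apply Minsky's contraction theorem \cite{Min}. We use only the fact that distance in $A(\Gamma)$ counts separating hyperplanes.

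Later results are more general, and their proofs are longer. Bestvina, Bromberg, Kent and Leininger \cite{BBKL} proved that every finitely generated, undistorted, purely pseudo-Anosov subgroup of $\Mod(S)$ is convex cocompact. They too group subsurfaces into nonfilling intervals and find a reducible element by the pigeonhole principle, but they need the Masur--Minsky distance formula, a partition of the subsurfaces into overlapping families, and a minimal complexity argument. The implication (1)$\Rightarrow$(2) can be deduced from the stability theorem of Durham and Taylor \cite{DT}, which uses hierarchy paths. It also follows from the theorem of Koberda, Mangahas and Taylor \cite{KMT}, proved with disk diagrams, that finitely generated purely loxodromic subgroups of $A(\Gamma)$ are quasiconvex. Our count of hyperplanes is in the spirit of Hagen's contact graph \cite{Hagen} and of its use in the study of stable subgroups \cite{Gen,BCKMT}. We neither use nor reprove these results.

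Sections~\ref{surfaces} and~\ref{raags} state the background facts that we quote. Section~\ref{admissible} recalls admissibility and proves the rearrangement lemma. Theorem~\ref{effective} is proved in Section~\ref{sufficiency}, and the proof of Theorem~\ref{main} is completed in Section~\ref{necessity}.

\section{Surfaces and subsurface projections}\label{surfaces}

\subsection{Curves and subsurfaces}
Let $S$ be a connected oriented surface of finite type, with boundary components treated as punctures, and let $\xi$ be the number of curves in a pants decomposition of $S$. Curves are essential and simple. A \emph{subsurface} is connected, essential and proper, and is neither an annulus nor a pair of pants. Both are taken up to isotopy. We will always have subsurfaces at hand, so $\xi\ge2$ and the edges of $\C(S)$ join disjoint curves. We write $d_S$ for the metric on $\C(S)$, and $\partial Y$ for the nonempty multicurve formed by the essential boundary components of a subsurface $Y$.

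A curve $\gamma$ \emph{misses} $Y$ if it can be isotoped off $Y$, and otherwise it \emph{cuts} $Y$. Subsurfaces $X$ and $Y$ \emph{overlap} if each is cut by a boundary curve of the other. The subsurface projection $\pi_Y(\gamma)\subset\C(Y)$ of \cite{MM} is empty exactly when $\gamma$ misses $Y$. A set of curves projects to the union of the projections of its members, and
\[d_Y(a,b)=\diam\bigl(\pi_Y(a)\cup\pi_Y(b)\bigr).\]
The triangle inequality holds for sets with nonempty projection. Since annuli are excluded, a marking matters only through its base, so we regard a \emph{marking} as a pants decomposition. It has nonempty projection to every subsurface. For markings, $d_S(\mu,\mu')$ is the diameter of $\mu\cup\mu'$ in $\C(S)$.

We quote three facts about projections.

\begin{enumerate}
\item[(P1)] The projection of a multicurve to a subsurface has diameter at most $3$ \cite[Lemma 2.3]{MM}.
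\item[(P2)] (Behrstock inequality.) If $X$ and $Y$ overlap and $\mu$ is a marking with $d_X(\mu,\partial Y)\ge10$, then $d_Y(\mu,\partial X)\le4$. See \cite{Beh}, and \cite[Proposition 3.5]{CLM} for these constants.
\item[(P3)] (Bounded geodesic image.) There is a constant $K_{BGI}$ such that any geodesic of $\C(S)$ whose projection to a subsurface $Y$ has diameter at least $K_{BGI}$ contains a vertex that misses $Y$ \cite[Theorem 3.1]{MM}.
\end{enumerate}

\subsection{Mapping classes}
A mapping class is \emph{pseudo-Anosov} if none of its positive powers fixes a curve. It is \emph{supported} on $Y$ if it has a representative that is the identity off $Y$. In that case it fixes every curve that misses $Y$. As in \cite{MT}, convex cocompactness is handled through the following characterization.

\begin{theorem}[\cite{Ham,KL}]\label{KLH}
A subgroup $H<\Mod(S)$ is convex cocompact if and only if it is finitely generated and, for some (equivalently, every) curve $\alpha$, the map $h\mapsto h\alpha$ is a quasi-isometric embedding of $H$ in $\C(S)$.
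\end{theorem}

\subsection{Ordered subsurfaces}
Fix a marking $\mu$. Following \cite{CLM}, write $X\prec Y$ if $X$ and $Y$ overlap and $d_X(\mu,\partial Y)\ge10$.

\begin{lemma}\label{between}
Suppose that $X\prec Y\prec Z$, and that $d_Y(\mu,\mu')\ge20$ and $d_Z(\mu,\mu')\ge20$ for some marking $\mu'$. Then a curve that misses $X$ and $Z$ also misses $Y$.
\end{lemma}

\begin{proof}
By (P2), $d_Y(\mu,\partial X)\le4$ and $d_Z(\mu,\partial Y)\le4$. The second bound gives $d_Z(\mu',\partial Y)\ge16$, so $d_Y(\mu',\partial Z)\le4$ by (P2) again. If $\gamma$ misses $X$ and $Z$, then $\gamma\cup\partial X$ and $\gamma\cup\partial Z$ are multicurves. If $\gamma$ also cut $Y$, then (P1) and the triangle inequality along $\mu,\partial X,\gamma,\partial Z,\mu'$ would give $d_Y(\mu,\mu')\le4+3+3+4<20$.
\end{proof}

\section{Right-angled Artin groups}\label{raags}

\subsection{Normal words}
Let $\Gamma$ be a finite nonempty simplicial graph. The group $A(\Gamma)$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute. It is torsion-free. Let $B(r)$ be the set of elements of length at most $r$. For an integer $Q\ge0$, a subgroup $H$ is \emph{$Q$-quasiconvex} if, on every geodesic of the Cayley graph between elements of $H$, every vertex lies within $Q$ of $H$.

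A word $v_1^{e_1}\cdots v_k^{e_k}$ in the vertex generators has \emph{syllables} $v_i^{e_i}$. It is \emph{normal} if no word for the same element has fewer syllables. A \emph{swap} interchanges two consecutive syllables whose generators are adjacent in $\Gamma$. Normal words are geodesic, any two normal words for an element $\sigma$ differ by swaps, and swaps identify their syllables unambiguously; see \cite{HM} and \cite[Section 4]{CLM}. We may therefore speak of the syllables of $\sigma$.

Write $s\prec t$ if the syllable $s$ lies to the left of $t$ in every normal word for $\sigma$. This relation is transitive. If $s$ lies immediately to the left of $t$ in some normal word and $s\not\prec t$, then $s$ and $t$ can be swapped in that word. Indeed, some sequence of swaps reverses their order, so their generators are adjacent.

\subsection{Hyperplanes}
The Cayley graph of $A(\Gamma)$ is the $1$-skeleton of a CAT(0) cube complex, the universal cover of the Salvetti complex, whose squares are the commutation relations. A \emph{hyperplane} is a class of edges under the equivalence relation generated by being opposite sides of a square. Let $A(\st\,v)$ be the subgroup generated by a vertex $v$ and its neighbors. We need two facts.

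\begin{enumerate}
\item[(H1)] Deleting the edges of a hyperplane leaves two components, and each deleted edge joins one to the other. The distance between two vertices is the number of hyperplanes that separate them. In particular, a geodesic crosses each hyperplane at most once \cite{Sag}.
\item[(H2)] The edges of a hyperplane $W$ have a common label $v$, and their endpoints all lie in a single left coset $N(W)$ of $A(\st\,v)$.
\end{enumerate}

Fact (H2) holds because a square with one side labeled $v$ has its opposite side labeled $v$ and its other two sides labeled by a neighbor of $v$. Note that the coset $N(W)$ spans a connected subgraph.

\section{Admissible subgroups of $\Mod(S)$}\label{admissible}

\subsection{The definition}
For each vertex $v$ of $\Gamma$ choose a subsurface $X_v$, so that the subsurfaces of adjacent vertices are disjoint and those of distinct nonadjacent vertices overlap. Choose also a mapping class supported on $X_v$ and pseudo-Anosov there. These choices define a homomorphism $A(\Gamma)\to\Mod(S)$, which we suppress from the notation.

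Let $s=v^e$ be a syllable of $\sigma$, and let $u$ be the part of a normal word for $\sigma$ that precedes $s$. Put
\[Y_s=uX_v.\]
The neighbors of $v$ preserve $X_v$, so swaps do not change $Y_s$. Thus $Y_s$ does not depend on the normal word.

\begin{definition}[\cite{MT}]
The homomorphism is \emph{admissible} if there are a marking $\mu$ and a constant $K\ge\max\{K_{BGI},20\}$ such that, for every $\sigma\in A(\Gamma)$,
\begin{enumerate}
\item[(A1)] $d_{Y_s}(\mu,\sigma\mu)\ge K|e|$ for each syllable $s=v^e$ of $\sigma$;
\item[(A2)] the map $s\mapsto Y_s$ is injective, and $s\prec t$ implies $Y_s\prec Y_t$.
\end{enumerate}
\end{definition}

From now on we fix an admissible homomorphism, together with $\mu$ and $K$. It is injective by (A1) and (P1), so we write $A(\Gamma)<\Mod(S)$.

\subsection{Gathering the syllables that a curve misses}
For a curve $\delta$, let $A_\delta<A(\Gamma)$ be the subgroup generated by the vertices $v$ for which $\delta$ misses $X_v$. Every element of $A_\delta$ fixes $\delta$. Say that an element \emph{fills} if it is not conjugate into any $A_\delta$. In particular, pseudo-Anosov elements fill.

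\begin{lemma}\label{gather}
For every $\sigma\in A(\Gamma)$ and every curve $\gamma$, there is a normal word $uwu'$ for $\sigma$ in which $w$ consists of exactly the syllables $s$ for which $\gamma$ misses $Y_s$. Every letter of $w$ lies in $A_\delta$, where $\delta=u^{-1}\gamma$.
\end{lemma}

\begin{proof}
Give a syllable $s$ rank $2$ if $\gamma$ misses $Y_s$. Among the other syllables, give $s$ rank $1$ if $s\prec t$ for some $t$ of rank $2$, and rank $3$ otherwise.

We claim that $s\prec t$ implies $\operatorname{rank}(s)\le\operatorname{rank}(t)$. This is immediate if $t$ has rank $2$ or $3$. If $t$ has rank $1$, then $s\prec t\prec t'$ for some $t'$ of rank $2$, so $s$ has rank $1$ or $2$. If $s$ had rank $2$, then $\gamma$ would miss $Y_s$ and $Y_{t'}$ but cut $Y_t$. By (A1) and (A2), this contradicts Lemma~\ref{between} with $\mu'=\sigma\mu$.

By the claim, any two consecutive syllables of a normal word whose ranks decrease can be swapped. Such swaps sort the word by rank, and the result is $uwu'$.

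For the last assertion, induct along $w$. Let $s=v^e$ be a syllable of $w$, and let $w'$ be the part of $w$ before $s$. By induction $w'$ lies in $A_\delta$, so $uw'\delta=\gamma$. Since $\gamma$ misses $Y_s=uw'X_v$, the curve $\delta$ misses $X_v$. Hence $v\in A_\delta$.
\end{proof}

\section{Sufficiency of quasiconvexity}\label{sufficiency}

The idea is as follows. For $h\in H$, each subsurface $Y_s$ is missed by a curve on a geodesic from $\mu$ to $h\mu$. The syllables that one curve accounts for can be gathered into a subword. If that subword were long, it would pass twice through the same coset of $H$ and so produce a short element of $H$ that does not fill. Hence many curves are needed. This use of cosets is standard for quasiconvex subgroups (compare \cite{Sho}), and it takes the place of the count of vertices in the compact cube complex of \cite{MT}.

\begin{theorem}\label{lower}
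Let $H<A(\Gamma)$ be $Q$-quasiconvex, and put $M=\#B(Q)$. Suppose that every nontrivial element of $H$ of length less than $2M$ fills. Then every $h\in H$ satisfies
\[|h|\le \xi^2M\,\bigl(d_S(\mu,h\mu)+1\bigr).\]
\end{theorem}

\begin{proof}
Fix $h\in H$. Given a curve $\gamma$, let $uwu'$ be the normal word for $h$ from Lemma~\ref{gather}. We first show that $|w|<M$.

Suppose not. The word $uwu'$ spells a geodesic from $1$ to $h$. So if $w_i$ denotes the first $i$ letters of $w$, for $0\le i\le M$, we can write $uw_i=h_ib_i$ with $h_i\in H$ and $b_i\in B(Q)$. There are $i<j$ with $b_i=b_j=:b$, and then
\[h_i^{-1}h_j=b\,(w_i^{-1}w_j)\,b^{-1}.\]
Here $w_i^{-1}w_j$ is represented by a nonempty subword of $w$, so it is a nontrivial element of $A_{u^{-1}\gamma}$. Thus $h_i^{-1}h_j$ is a nontrivial element of $H$ that does not fill. Its length is at most $M+2Q$. This is less than $2M$, because $B(Q)$ contains $2Q+1$ powers of any one generator. We have contradicted the hypothesis, so $|w|<M$.

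Now join each curve of $\mu$ to each curve of $h\mu$ by a geodesic in $\C(S)$, and let $\mathcal G$ be the set of vertices of these $\xi^2$ geodesics. Then $\#\mathcal G\le\xi^2(d_S(\mu,h\mu)+1)$. Let $s$ be a syllable of $h$. We have $d_{Y_s}(\mu,h\mu)\ge K>3$, so by (P1) this diameter is realized between the projection of a curve of $\mu$ and the projection of a curve of $h\mu$. By (P3), some vertex of the geodesic joining these two curves misses $Y_s$.

Thus every $Y_s$ is missed by a curve of $\mathcal G$, and each curve accounts for syllables of total length less than $M$. The lengths of all the syllables add up to $|h|$, so $|h|\le M\cdot\#\mathcal G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{effective}]
Let $1=p_0,\dots,p_n=h$ be a geodesic to an element $h\in H$. Choose $h_i\in H$ within $Q$ of $p_i$, with $h_0=1$ and $h_n=h$. Then $h$ is the product of the $n$ elements $h_{i-1}^{-1}h_i$, each of length at most $2Q+1<2M$. So the stated finite set generates $H$, and the resulting word length satisfies $|h|_H\le|h|$.

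If these generators are pseudo-Anosov, then they fill. For a curve $\alpha$ of $\mu$ we have $d_S(\mu,h\mu)\le d_S(\alpha,h\alpha)+2$, so Theorem~\ref{lower} gives
\[|h|_H\le\xi^2M\,\bigl(d_S(\alpha,h\alpha)+3\bigr).\]
An orbit map of a finitely generated group is Lipschitz. Hence $h\mapsto h\alpha$ is a quasi-isometric embedding, and Theorem~\ref{KLH} applies.
\end{proof}

\begin{remark}
The factor $\xi^2$ is needed only because $K$ may be very close to $K_{BGI}$. Suppose that $K\ge K_{BGI}+6$, and let $\alpha$ be a curve of $\mu$. For each syllable $s$, either one of $\alpha,h\alpha$ misses $Y_s$, or $d_{Y_s}(\alpha,h\alpha)\ge K_{BGI}$ by (P1). A single geodesic then suffices, and $d_S(\alpha,h\alpha)\ge|h|/M-1$.
\end{remark}

\section{Necessity of quasiconvexity}\label{necessity}

For the converse, the point is that the cosets $N(W)$ have uniformly bounded images in $\C(S)$. If $H$ acts properly on $\C(S)$, then two hyperplanes that meet each other can therefore cross a neighborhood of $H$ only at nearby places. This limits the number of hyperplanes that can separate a point of a geodesic from that neighborhood.

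\begin{theorem}\label{proper}
Let $H<A(\Gamma)$ be finitely generated, and let $\alpha$ be a curve. Suppose that for each $r$ only finitely many $h\in H$ satisfy $d_S(\alpha,h\alpha)\le r$. Then $H$ is quasiconvex in $A(\Gamma)$.
\end{theorem}

\begin{proof}
For each vertex $v$ choose a curve $\delta_v$ of $\partial X_v$, and put $c=\max_v d_S(\alpha,\delta_v)$. The curve $\delta_v$ misses $X_v$ and the subsurfaces of the neighbors of $v$, so $A(\st\,v)$ fixes it. By (H2), for every hyperplane $W$,
\begin{equation}\label{carrier}
g,g'\in N(W)\quad\Longrightarrow\quad d_S(g\alpha,g'\alpha)\le2c.
\end{equation}

Choose $R$ so that $H$ is generated by elements of $B(R)$. The subgraph $Z$ of the Cayley graph spanned by $H\cdot B(R)$ is connected. There is a constant $D$ such that, for all vertices $z,z'$ of $Z$,
\begin{equation}\label{near}
d_S(z\alpha,z'\alpha)\le4c\quad\Longrightarrow\quad|z^{-1}z'|\le D.
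\end{equation}
Indeed, write $z=hb$ and $z'=h'b'$ with $h,h'\in H$ and $b,b'\in B(R)$. The left side of \eqref{near} gives a uniform bound on $d_S(\alpha,h^{-1}h'\alpha)$. This leaves finitely many possibilities for $h^{-1}h'$, and hence for $z^{-1}z'$.

Now let $p$ be a vertex of a geodesic between distinct elements $h_1,h_2\in H$, and let $W$ be the hyperplane of an edge of this geodesic at $p$. Since $W$ separates $h_1$ from $h_2$, it contains an edge of $Z$. Let $z$ be an endpoint of that edge, so that $p,z\in N(W)$.

Consider any hyperplane $W'$ that separates $p$ from $z$. Since $N(W)$ spans a connected subgraph, $W'$ has an edge with an endpoint $q\in N(W)$. The geodesic crosses $W'$ at most once, so one of $h_1,h_2$ lies on the same side of $W'$ as $p$. Thus $W'$ separates that element from $z$, and so $W'$ contains an edge of $Z$. Let $z'$ be an endpoint of this edge. We have $z,q\in N(W)$ and $q,z'\in N(W')$, so $|z^{-1}z'|\le D$ by \eqref{carrier} and \eqref{near}.

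Every hyperplane separating $p$ from $z$ therefore contains an edge at a vertex of $zB(D)$. There are at most $2n\cdot\#B(D)$ such edges, where $n$ is the number of vertices of $\Gamma$. By (H1), $p$ lies within $2n\cdot\#B(D)$ of $z$, and hence within $2n\cdot\#B(D)+R$ of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{effective} shows that (2) implies (1). Assume (1). By Theorem~\ref{KLH}, $H$ satisfies the hypotheses of Theorem~\ref{proper}, so it is quasiconvex. If a positive power $h^k$ of some nontrivial $h\in H$ fixed a curve $\gamma$, then the infinitely many elements $h^{km}$, $m\in\mathbb Z$, would all move $\alpha$ by at most $2d_S(\alpha,\gamma)$. This contradicts Theorem~\ref{KLH}, so $h$ is pseudo-Anosov.
\end{proof}

\end{document}
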